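# Spectral gluing without properness or quasi-smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the spectral gluing theorem of Arinkin and Gaitsgory, together with a description of its essential image, to local systems, Higgs bundles and $\lambda$-connections on smooth projective varieties of any dimension, and to meromorphic connections on curves in any characteristic. The tools are a singular support attached to the top degree of the tangent complex, and generic parabolic reductions. We also show that for Higgs bundles the theorem is false with ordinary reductions.

## Introduction

### 0.1. What is proved here?

**0.1.1.** Let $G$ be a reductive group and $X$ a smooth projective curve over an algebraically closed field of characteristic $0$. Arinkin and Gaitsgory [AG2, Theorem 4.3.4] proved that the functor

$$\mathrm{IndCoh}_{\mathrm{Nilp}}(\mathrm{LocSys}_G)\to \mathrm{Glue}\Big(\mathrm{IndCoh}_{\{0\}}\big((\mathrm{LocSys}_P)_{\mathrm{dR}}\underset{(\mathrm{LocSys}_G)_{\mathrm{dR}}}{\times}\mathrm{LocSys}_G\big),\ P\in \mathrm{Par}(G)^{\mathrm{op}}\Big)\tag{0.1}$$

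is fully faithful. Beraldo [Be] determined its essential image.

Both arguments use that the stacks $\mathrm{LocSys}_P$ are *quasi-smooth* and that they are *proper* over $\mathrm{LocSys}_G$. The first property is lost when $\dim X>1$. The second is lost when connections degenerate to Higgs fields. This paper proves a gluing theorem that needs neither.

**0.1.2.** Let $\Lambda$ be a regular Noetherian ring of finite dimension and $G$ a split reductive group over $\Lambda$. Let $X$ be smooth and projective over $\Lambda$, with geometrically connected fibers of dimension $d\ge 1$. Fix a vector bundle $\mathcal V$ of rank $r$ on $X$ and a map $\Omega^1_X\to\mathcal V$. This map supplies the Leibniz rule for $\mathcal V$-valued connections. We allow three cases.

- **(a)** $d=r=1$. This covers connections and Higgs fields on curves, with or without poles, in any characteristic.
- **(b)** $\Lambda$ is a $\mathbb Q$-algebra, $d$ is arbitrary, $\mathcal V=\Omega^1_X$, the map is multiplication by some $\lambda\in\Lambda$, and connections are flat. This covers local systems, Higgs bundles, and the Hodge stack ($\Lambda=k[\lambda]$).
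- **(c)** $r=0$ and $d$ is even, so that there is no connection.

For a parabolic $P$, let $Y_P$ be the derived stack of $P$-bundles with connection. Put $Y=Y_G$.

**0.1.3.** The top cohomology of the tangent complex of $Y$ defines a stack $\mathrm{Sing}(Y)$. Its points are pairs $(\sigma,A)$, where $A$ is a horizontal section of a twist of $\mathfrak g^*_\sigma$. We attach to ind-coherent sheaves a singular support in $\mathrm{Sing}(Y)$. For curves it is the usual one.

Let $Z_P$ classify points of $Y$ with a horizontal reduction to $P$ defined only *generically* on $X$. Let $I(G,P)$ be the category of ind-coherent sheaves on $(Z_P)_{\mathrm{dR}}\times_{Y_{\mathrm{dR}}}Y$ with singular support in the locus $A\in\mathfrak p^\perp$. Let $\mathcal N\subset \mathrm{Sing}(Y)$ be the union of the images of these loci.

### 0.2. The results

The main result appears below as Theorem 3.3.3.

**Theorem 0.2.1.** *In cases (a), (b) and (c), the functor*
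$$\mathrm{IndCoh}_{\mathcal N}(Y)\to \mathrm{Glue}\big(I(G,P),\ P\in \mathrm{Par}(G)^{\mathrm{op}}\big)$$
*is fully faithful. A collection $(c_P)$ lies in its essential image if and only if, for all $Q\subset P$, the structure map identifies the pullback of $c_P$ with the part of $c_Q$ supported on the locus $A\in\mathfrak p^\perp$.*

The two sides are identified in Sect. 5.

**Theorem 0.2.2.**

1. *The set $\mathcal N$ is the nilpotent cone $\mathrm{Nilp}$ if $\Lambda$ is a $\mathbb Q$-algebra, or $G=GL_n$, or $G$ is semisimple and all positive residue characteristics are very good.*
2. *If $d=1$, then $I(G,P)$ consists of the objects whose pullback to $Y_P$ is quasi-coherent.*
3. *In case (b) with $\lambda$ invertible, $I(G,P)=\mathrm{IndCoh}_{\{0\}}((Y_P)_{\mathrm{dR}}\times_{Y_{\mathrm{dR}}}Y)$.*

In particular, (0.1) is fully faithful, with an explicit image, for $X$ of any dimension. For Higgs bundles one cannot dispense with generic reductions:

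**Theorem 0.2.3.** *For Higgs bundles on a curve over an algebraically closed field of characteristic $0$, the literal analog of (0.1) is not fully faithful unless $G$ is a torus.*

**0.2.4.** There are two limitations. For $d>1$, sheaves with zero singular support need not be quasi-coherent, and we make no claim about gluing from $\mathrm{QCoh}$ alone. In small characteristic, $\mathcal N$ can be strictly smaller than $\mathrm{Nilp}$ (Remark 5.2.2).

### 0.3. The methods, and earlier work

**0.3.1.** The theory of supports of [BIK] requires only a central ring of operators. The Atiyah class provides such a ring without quasi-smoothness. We use it in place of the crystal structure of [AG2, Sect. 1].

**0.3.2.** Generic reductions are borrowed from the automorphic side, see [Ba]. Beraldo and Chen [BC] use them in their automorphic gluing theorem. Hanson [Ha] studies generation by Eisenstein series on the Higgs and Hodge stacks of a curve. To our knowledge, gluing has not been treated for these stacks.

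**0.3.3.** We compute the unit of the gluing adjunction by Weyl group combinatorics, a strategy also followed in [BC]. The Schubert strata and the partition of the simple roots come from [AG2, Sect. 8], and the description of the image is modeled on [Be].

The difference from [AG2] is that we measure relative position from an arbitrary reduction, rather than from the Jacobson–Morozov one. We then attach the strata one at a time, as in the proof of the Solomon–Tits theorem. No induction on Levi subgroups is needed.

### 0.4. Contents

Part I develops singular support for relative crystals. Part II states and proves the gluing theorem. Part III proves Theorems 0.2.2 and 0.2.3.

### 0.5. Conventions

Derived schemes are separated, modeled on simplicial commutative $\Lambda$-algebras, and locally almost of finite type. Prestacks are tested on eventually coconnective affine schemes. Tangent complexes are relative to $\Lambda$. A *chart* of an algebraic stack is an affine derived scheme smooth over it.

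For ind-coherent sheaves on schemes we refer to [Ga, GR] in characteristic $0$, and to [Zh, Sect. 9] over $\Lambda$. On a prestack, $\mathrm{IndCoh}$ is the limit under $!$-pullbacks. We use the following standard facts.

- **(F1)** The functors $f^!$ are continuous, satisfy smooth descent, and satisfy base change with pushforwards. For $f$ proper, $f_*$ is left adjoint to $f^!$. For $f$ smooth, $f^!$ is $f^*$ twisted by a shifted line bundle.
- **(F2)** For $C\subset W$ closed, $\mathrm{IndCoh}$ of the formal completion is the subcategory $\mathrm{IndCoh}(W)_C$ of objects supported on $C$. Pullback to the completion is right adjoint to the inclusion.
- **(F3)** If $f:W'\to W$ is proper with image $C$, then $f^!$ is conservative on $\mathrm{IndCoh}(W)_C$. (By dévissage, direct images of coherent sheaves generate this category.)

# Part I: Singular support and crystals

## 1. Singular support in the top degree

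### 1.1. Cohomological operators

**1.1.1.** Fix an odd integer $m\geq1$. An algebraic stack $Y$ *has amplitude $m$* if it is locally of finite presentation and $T_Y$ has Tor-amplitude $\le m$. Amplitude $1$ means quasi-smooth. Put
$$\mathrm{Sing}(Y)=\operatorname{Spec}_Y \operatorname{Sym}\mathcal H^m(T_Y).$$
The top cohomology sheaf $\mathcal H^m(T_Y)$ commutes with base change. So a representable map $f:Z\to Y$ of such stacks induces
$$\mathrm{Sing}(f):Z\times_Y\mathrm{Sing}(Y)\to \mathrm{Sing}(Z),$$
which is an isomorphism when $f$ is smooth.

**1.1.2.** Let $Z$ be affine of amplitude $m$, and let $N$ be a connective perfect complex on $Z$. Let $p:Z[N]\to Z$ be the trivial square-zero extension. A map $L_Z\to N$ is the same as a retraction $\theta:Z[N]\to Z$ of the zero section.

For coherent $F$, apply $\mathrm{Hom}(-,\theta^!F)$ to the triangle $N\to\mathcal O_{Z[N]}\to\mathcal O_Z$. Ind-extending, we obtain a functorial triangle
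$$F\to p_*\theta^!F\to N^\vee\otimes F,\qquad F\in \mathrm{IndCoh}(Z).\tag{1.1}$$
For the identity of $L_Z$, its boundary map is the Atiyah class $T_Z\otimes F\to F[1]$.

For $N=\mathcal O_Z[m]$ we have $\theta\in H^m(T_Z)$, and the boundary map is a natural transformation $F\to F[m+1]$, again denoted $\theta$. It is obtained by composing $\theta$ with the Atiyah class, so it is linear in $\theta$. Natural transformations of even degree commute with each other. Hence the Noetherian graded ring $R_Z=\mathcal O(\mathrm{Sing}(Z))$ acts centrally on the homotopy category of $\mathrm{IndCoh}(Z)$.

**Lemma 1.1.3.** *Let $f:Z'\to Z$ be a map of affine schemes of amplitude $m$. If $\theta\in H^m(T_Z)$ and $\theta'\in H^m(T_{Z'})$ have the same image in $H^m(f^*T_Z)$, then $f^!$ intertwines $\theta$ and $\theta'$.*

*Proof.* Let $\tilde f$ be the base change of $f$ along $p$. The hypothesis says that $\theta\circ\tilde f\simeq f\circ\theta'$ under $Z'$. Therefore
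$$f^!p_*\theta^!F\simeq p_*\tilde f^!\theta^!F\simeq p_*\theta'^!f^!F,$$
compatibly with (1.1). ∎

### 1.2. Recollections: supports

**1.2.1.** The following facts are in [BIK]; see also [AG1, Sect. 3].

- **(S1)** Each closed conical $M\subset \mathrm{Sing}(Z)$ has a continuous colocalization functor $\Gamma_M$ on $\mathrm{IndCoh}(Z)$, and $\Gamma_M\Gamma_{M'}=\Gamma_{M\cap M'}$. If $M=\{a=0\}$, then $\Gamma_MF$ is the fiber of the map from $F$ to the telescope $F[a^{-1}]$.
- **(S2)** Consequently, a continuous functor that is linear for a map of rings of operators intertwines $\Gamma_M$ with the functor attached to the preimage of $M$.
- **(S3)** For a homogeneous prime $\mathfrak r$, let $\Gamma_{\mathfrak r}F$ be the localization of $\Gamma_{V(\mathfrak r)}F$ at $\mathfrak r$. Put $\operatorname{supp}F=\{\mathfrak r:\Gamma_{\mathfrak r}F\ne0\}$. This set is empty only if $F=0$. The supports of $\Gamma_MF$ and of $\mathrm{Cone}(\Gamma_MF\to F)$ are $M\cap\operatorname{supp}F$ and $\operatorname{supp}F\setminus M$.

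We say that $F$ is *supported on $M$* if $\Gamma_MF=F$, and *$M$-local* if $\Gamma_MF=0$. By Lemma 1.1.3 these notions, and the functors $\Gamma_M$, extend to stacks chart by chart.

If $\mathcal N\subset\mathrm{Sing}(Y)$ is a conical subset, $\mathrm{IndCoh}_{\mathcal N}(Y)$ denotes the category of objects whose support lies in $\mathcal N$ on every chart.

**Proposition 1.2.2.** *If $m=1$, then $\mathrm{IndCoh}_{\{0\}}(Z)=\mathrm{QCoh}(Z)$.*

*Proof.* Locally $Z=U\times_{\mathbb A^n}\mathrm{pt}$, with $U$ smooth and affine over $\Lambda$. Let $i:Z\to U$ be the embedding. The factors of the group $\mathrm{pt}\times_{\mathbb A^n}\mathrm{pt}$ act on $Z$ and give generators $\theta_1,\dots,\theta_n$ of $H^1(T_Z)$.

For $n=1$ we have $Z\times_UZ=Z[\mathcal O[1]]$, so base change identifies the middle term of (1.1) with $i^!i_*F$. Imposing the equations one at a time, we find that the Koszul object of $F$ on $\theta_1,\dots,\theta_n$ is a shift of $i^!i_*F$.

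For coherent $F$ this object is perfect, because $U$ is regular. Such Koszul objects generate $\mathrm{IndCoh}_{\{0\}}(Z)$. Conversely, each $\theta_j$ kills $\mathcal O_Z$, because $H^2(\mathcal O_Z)=0$. ∎

**Remark 1.2.3.** The $\theta_j$ are the operators of [AG1, Sect. 5], so for $m=1$ we recover the singular support defined there.

For any $m$, over an algebraically closed field of characteristic $0$, the Ext algebra of the skyscraper at $z$ is the enveloping algebra of $H^\bullet(T_{Z,z}[-1])$. By the PBW theorem, the skyscraper has as support the whole fiber of $\mathrm{Sing}(Z)$. So support conditions are non-trivial for every $m$.

## 2. Relative crystals

### 2.1. Supports for crystals

**2.1.1.** A *reduced prestack* is a presheaf of groupoids on reduced affine $\Lambda$-schemes of finite type. Fiber products of reduced prestacks are formed as such presheaves. For a reduced prestack $S$ over $Y$, put
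$$Y^\wedge_S(T)=Y(T)\underset{Y(T_{\mathrm{red}})}\times S(T_{\mathrm{red}}),\qquad \mathcal D(S)=\mathrm{IndCoh}(Y^\wedge_S).$$
Thus $Y^\wedge_S=S_{\mathrm{dR}}\times_{Y_{\mathrm{dR}}}Y$. The functor $\mathcal D$ takes colimits to limits, and $\mathcal D(Y_{\mathrm{red}})=\mathrm{IndCoh}(Y)$.

Suppose that $Y$ is affine and $S$ is closed in a scheme $W$ smooth over $Y$. By smoothness, $W^\wedge_S\to Y^\wedge_S$ is surjective on affine points. Its Čech nerve is the completion along $S$ of the Čech nerve $W_\bullet$ of $W\to Y$. So (F2) gives
$$\mathcal D(S)\simeq \mathrm{Tot}\ \mathrm{IndCoh}(W_\bullet)_S.\tag{2.1}$$

**Proposition 2.1.2.** *Let $Y$ have amplitude $m$. Every closed conical $M\subset S\times_Y\mathrm{Sing}(Y)$ has a continuous colocalization functor $\Gamma_M$ on $\mathcal D(S)$, such that:*

1. *$\Gamma_M\Gamma_{M'}=\Gamma_{M\cap M'}$;*
2. *these functors commute with pullback in $S$ and with smooth base change in $Y$;*
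3. *in the situation of (2.1), the conservative functor $\mathcal D(S)\to \mathrm{IndCoh}(W)_S$ commutes with $\Gamma_M$.*

*Proof.* Assume first that $Y$ and $S$ are affine. Let $g:W'\to W$ be a map of smooth $Y$-schemes that carries a closed subset $S'$ into $S$. The induced functor $\mathrm{IndCoh}(W)_S\to \mathrm{IndCoh}(W')_{S'}$ is $g^!$ followed by local cohomology along $S'$.

Both $\mathrm{Sing}(W)$ and $\mathrm{Sing}(W')$ are pulled back from $Y$. By Lemma 1.1.3, (S1) and (S2), this functor therefore intertwines $\Gamma_M$ with $\Gamma_{M'}$, where $M'$ is the preimage of $M$ over $S'$.

Applied to the maps in $W_\bullet$, this observation defines $\Gamma_M$ on the totalization (2.1). Applied to the projections from $W'\times_YW$, it shows that $\Gamma_M$ is independent of $W$ and satisfies (2). The general case follows by taking limits over affine schemes mapping to $S$ and over charts of $Y$. ∎

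We also write $\Gamma_M$ for the functor attached to any preimage of $M$. If $i:S_0\to S$ is a closed embedding, then by (F2) the functor attached to $S_0\times_Y\mathrm{Sing}(Y)$ is $i_*i^!$. We denote it by $\Gamma_{S_0}$.

The next lemma is a version of [AG2, Theorem 3.2.9].

**Lemma 2.1.3.** *Let $f:Z\to Y$ be a schematic map of stacks of amplitude $m$. An object of $\mathcal D(Z_{\mathrm{red}})$ is supported on $\mathrm{Sing}(f)^{-1}(\{0\})$ if and only if its pullback to $Z$ lies in $\mathrm{IndCoh}_{\{0\}}(Z)$.*

*Proof.* Locally, $f$ factors through a closed embedding $i:Z\to W$ with $W$ smooth over $Y$. Choose generators $\theta'_j$ of $H^m(T_Z)$. Lift their images in $H^m(i^*T_W)$ to classes $\theta_j\in H^m(T_W)$. These classes cut out $\mathrm{Sing}(f)^{-1}(\{0\})$ over $Z$.

By (F3) and Lemma 1.1.3, the functor $i^!$ is conservative on $\mathrm{IndCoh}(W)_Z$ and sends $F[\theta_j^{-1}]$ to $(i^!F)[\theta_j'^{-1}]$. So one of these objects vanishes if and only if the other does. ∎

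### 2.2. Direct images

**2.2.1.** Call a map $S'\to S$ of reduced prestacks *pseudo-projective* if, for every reduced affine $T\to S$:

- the diagonal of $S'_T$ over $T$ is a closed embedding;
- there is a disjoint union $H$ of projective $T$-schemes, with a $T$-map $H\to S'_T$, such that every map to $S'_T$ from a reduced affine scheme lifts to $H$ after a projective surjective base change.

A closed sub-prestack of a pseudo-projective $S$-prestack is pseudo-projective. By the graph construction, so is any map between pseudo-projective $S$-prestacks.

**Proposition 2.2.2.** *If $\pi:S'\to S$ is pseudo-projective, then $\pi^!:\mathcal D(S)\to\mathcal D(S')$ has a left adjoint $\pi_*$. It commutes with base change in $S$, with smooth base change in $Y$, and with $\Gamma_M$ for $M\subset S\times_Y\mathrm{Sing}(Y)$.*

*Proof.* For the assertions other than the last, it suffices to construct the left adjoint after pullback to every affine derived scheme $T\to Y^\wedge_S$, compatibly with base change in $T$. So in Steps 1 and 3 we take $Y=T$ and $S=T_{\mathrm{red}}$. (The definition of $\mathcal D$ does not use amplitude.)

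*Step 1.* Let $S'$ be closed in $W=\mathbb P^n\times T$, and let $g_\bullet:W_\bullet\to T$ be the projections. By (2.1), the left adjoint is the geometric realization
$$\pi_*F=|(g_\bullet)_*F_\bullet|.\tag{2.2}$$
It commutes with base change by (F1). This handles projective maps.

*Step 2.* For a projective surjection, $\pi^!$ is also conservative, by (F3). By [Lu, Corollary 4.7.5.3], $\mathcal D$ therefore satisfies descent along projective surjections.

*Step 3.* In general, let $H_\bullet$ be the Čech nerve of $H\to S'$. Its terms are disjoint unions of projective $T$-schemes. Step 2 gives $\mathcal D(S')\simeq \mathrm{Tot}\,\mathcal D(H_\bullet)$. Hence $\pi_*F$ exists: it is the realization of the direct images of the objects $F|_{H_\bullet}$. This formula commutes with base change.

*Step 4.* Since $\pi^!$ preserves $M$-local objects, $\pi_*$ preserves objects supported on $M$. It remains to see that $\pi_*$ preserves $M$-local objects.

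Working locally and using Proposition 2.1.2(3), we may replace $Y$ by a smooth affine $Y$-scheme in which $S$ is closed. Local objects are closed under colimits. So by Step 3 and (2.2), it suffices to treat $g_*$ for $g$ smooth and projective. This functor is right adjoint to $g^*$, which preserves objects supported on $M$. ∎

Let $p:V\to S$ be pseudo-projective, $V'\subset V$ closed, and $F\in\mathcal D(V)$. Put
$$\mathrm C(V,V';F)=\mathrm{Cone}\big((p|_{V'})_*(F|_{V'})\to p_*F\big).$$

**Corollary 2.2.3.**

1. *If $F$ vanishes on $V\setminus V'$, then $\mathrm C(V,V';F)=0$.*
2. *If a map $\pi:B\to V$ of pseudo-projective $S$-prestacks is an isomorphism over $V\setminus V'$, then $\mathrm C(B,\pi^{-1}V';\pi^!F)\to \mathrm C(V,V';F)$ is an isomorphism.*

*Proof.* We have $\mathrm C(V,V';F)=p_*\mathrm{Cone}(\Gamma_{V'}F\to F)$, which gives (1). Since $\pi_*$ commutes with $\Gamma_{V'}$, the source in (2) is $\mathrm C(V,V';\pi_*\pi^!F)$. By base change, the cone of $\pi_*\pi^!F\to F$ vanishes on $V\setminus V'$. Now apply (1). ∎

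**Lemma 2.2.4.** *Let $Y$ be affine and $\pi:H\to Y_{\mathrm{red}}$ projective. Let $M\subset H\times_Y\mathrm{Sing}(Y)$ be closed and conical, with image $C\subset \mathrm{Sing}(Y)$. If $\Gamma_M\pi^!F=0$, then $\operatorname{supp}F$ is disjoint from $C$.*

*Proof.* Suppose $\mathfrak r\in C\cap\operatorname{supp}F$. The object $\Gamma_{\mathfrak r}F$ is built from $F$ by colimits and shifts, so we may replace $F$ by it.

Embed $H$ in $\mathbb P^n\times Y$. Choose a homogeneous prime $\mathfrak s\in M$ that is maximal among those lying over $\mathfrak r$. It belongs to a standard open $\mathbb A^n\times Y$. The pullback $F[x_1,\dots,x_n]$ of $F$ to this open is $M$-local.

After localizing at $\mathfrak r$, the ideal $\mathfrak s$ is generated by $\mathfrak r$ and by elements $q_j(x_1,\dots,x_j)$ of degree zero, with $q_j$ monic in $x_j$. Let $F'$ be the Koszul object of $F[x_1,\dots,x_n]$ on $q_1,\dots,q_n$. It is $M$-local and supported on $V(\mathfrak s)\subset M$, so it vanishes.

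On the other hand, for $K$ coherent on $Y$, the group $\mathrm{Hom}^\bullet(K[x_1,\dots,x_n],F')$ is a non-empty finite sum of copies of $\mathrm{Hom}^\bullet(K,F)$. Hence $F=0$, a contradiction. ∎

# Part II: Gluing

## 3. Generic reductions and the main theorem

### 3.1. Recollections: the moduli stacks

We return to the setting of Sect. 0.1.2. In case (a), $Y_P$ is the derived zero locus over $\mathrm{Bun}_P$ of the $\mathcal V$-valued Atiyah class; compare [AG1, Sect. 10]. In case (b), it is the derived stack of maps to $BP$ from Simpson's $\lambda$-de Rham stack of $X$, see [Si]. In case (c), it is $\mathrm{Bun}_P$.

In each case $Y_P$ is algebraic and locally of finite presentation, with affine diagonal, and $Y_P\to Y$ is schematic. The tangent complex at $\sigma$ is
$$R\Gamma\big(X,(\mathfrak p_\sigma\otimes\wedge^\bullet\mathcal V,\nabla)\big)[1].$$
So $Y_P$ has amplitude $m=d+r-1$, and this number is odd.

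By Serre duality, $\mathrm{Sing}(Y_P)$ classifies pairs $(\sigma,A)$, where $A$ is a section of $\mathfrak p_\sigma^*\otimes\Omega_X^d\otimes\det\mathcal V^{-1}$ killed by the transpose of the last differential. The singular codifferential of $Y_P\to Y$ is induced by $\mathfrak g^*\to\mathfrak p^*$.

Locally, trivialize the bundles and write $\nabla_v=v+\phi_v$ for a section $v$ of $\mathcal V^\vee$, acting on functions through $\mathcal V^\vee\to T_X$. The condition on $A$ then has the form
$$v(A)+\mathrm{ad}^*(\phi_v)A=\chi_vA,\tag{3.1}$$
where $\chi_v$ is a scalar function.

Let $\mathrm{Nilp}\subset \mathrm{Sing}(Y)$ be the closed subset where $A$ takes values in $G\cdot\mathfrak b^\perp$.

### 3.2. Generic reductions

**3.2.1.** Let $T$ be a reduced scheme over $Y$, and let $E$ be the corresponding $G$-bundle on $X_T$. A *domain* is an open subset of $X_T$ that meets every fiber over $T$. A *generic reduction* to $P$ is a section of $E/P$ over a domain, considered up to shrinking the domain.

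Let $Z_P$ be the reduced prestack over $Y$ of horizontal generic reductions. Note that $Z_G=Y_{\mathrm{red}}$.

**Lemma 3.2.2.** *Let $U$ be a domain and $C\subset U$ a closed subscheme. The set of $t\in T$ such that $C$ contains the generic point of $X_t$ is closed. If it is all of $T$, then $C=U$.*

*Proof.* The complement of this set is the image of $U\setminus C$ under the open map $U\to T$. The second claim holds because $U$ is reduced. ∎

Thus horizontality, and the equality of two generic reductions, are closed conditions. Likewise, the condition $A\in\mathfrak p^\perp$ defines a closed conical subset
$$M_P\subset Z_P\times_Y\mathrm{Sing}(Y).$$

**Proposition 3.2.3.** *The map $f_P:Z_P\to Y_{\mathrm{red}}$ is pseudo-projective.*

*Proof.* By Lemma 3.2.2, the diagonal is closed and we may ignore horizontality. Fix a reduced affine $T\to Y$. Let $H'$ be the reduced Hilbert scheme of $E/P$ over $T$, with universal subscheme $\Sigma$.

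By the fiberwise criterion for flatness, $\Sigma\to X_{H'}$ is flat above the generic point of every fiber of $X_{H'}\to H'$. Being proper, it is flat over a domain. Its Hilbert polynomial over this domain is a locally constant function on $H'$.

Let $H\subset H'$ be the open and closed subset where this polynomial is $1$. Then $H$ is a disjoint union of projective $T$-schemes. Over a domain in $X_H$, the subscheme $\Sigma$ is the graph of a section. So $H$ carries a generic reduction.

Now take a generic reduction over a reduced affine $T'\to T$. Passing to irreducible components, assume that $T'$ is integral, with generic point $\eta$. The closure of the graph over $\eta$ defines a map $\eta\to H$. Let $T''$ be the closure of $\eta$ in $H\times_TT'$.

The map $T''\to T'$ is a projective surjection. The two generic reductions over $T''$ agree at its generic point, hence everywhere by Lemma 3.2.2. ∎

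### 3.3. Statement of the theorem

**3.3.1.** Let $\mathcal N\subset\mathrm{Sing}(Y)$ be the set of points $(\sigma,A)$ that admit, after a field extension, a horizontal generic reduction to some $P$ with $A\in\mathfrak p^\perp$. Clearly $\mathcal N\subset\mathrm{Nilp}$.

Over a chart of $Y$, let $H_\alpha\to Z_P$ run through the horizontal loci in the components of the Hilbert schemes above, for all $P$. Then $\mathcal N$ is the union of the images $C_\alpha$ of the sets $M_P|_{H_\alpha}$. Each $C_\alpha$ is closed and conical.

**3.3.2.** Let $I(G,P)\subset\mathcal D(Z_P)$ consist of the objects supported on $M_P$. For $Q\subset P$, the preimage of $M_P$ over $Z_Q$ lies in $M_Q$. So pullback sends $I(G,P)$ to $I(G,Q)$.

Let $\mathrm{Glue}$ be the lax limit of these categories, as in [AG2, Sect. 4.1]. Its objects are collections $c_P\in I(G,P)$ with coherent maps $c_P|_{Z_Q}\to c_Q$. Call such an object *strict* if all the induced maps
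$$c_P|_{Z_Q}\to\Gamma_{M_P}c_Q$$
are isomorphisms.

The gluing functor is
$$\gamma:\mathrm{IndCoh}(Y)\to \mathrm{Glue},\qquad \gamma(F)_P=\Gamma_{M_P}f_P^!F.$$
By Proposition 2.1.2, its values are strict.

**Theorem 3.3.3.** *The functor $\gamma$ restricts to an equivalence from $\mathrm{IndCoh}_{\mathcal N}(Y)$ onto the full subcategory of strict objects of $\mathrm{Glue}$.*

## 4. Proof of Theorem 3.3.3

We index standard parabolics by subsets $J$ of the set $\Delta$ of simple roots, and write $Z_J$, $M_J$, $f_J$ and $c_J$ accordingly.

### 4.1. Reduction to a statement about the unit

**4.1.1.** For a family $\mathcal U$ of subsets of $\Delta$, let $\mathrm{Tw}(\mathcal U)$ be the poset of pairs $J\subset K$ in $\mathcal U$. It has an arrow $(J,K)\to(J',K')$ whenever $J\subset J'\subset K'\subset K$. We write $\mathrm{Tw}$ when $\mathcal U$ consists of all subsets.

Morphisms in a lax limit are computed by an end:
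$$\mathrm{Hom}(c,c')=\lim_{(J,K)\in\mathrm{Tw}^{\mathrm{op}}}\mathrm{Hom}(c_K|_{Z_J},c'_J).\tag{4.1}$$
Hence $\gamma$ has a left adjoint (compare [AG2, Sect. 6.2]), given by
$$\gamma^L(c)=\operatorname*{colim}_{(J,K)\in\mathrm{Tw}}(f_J)_*(c_K|_{Z_J}).\tag{4.2}$$

**Proposition 4.1.2.** *If $c$ is strict, the unit $c\to\gamma\gamma^L(c)$ is an isomorphism.*

**4.1.3.** Let us deduce the theorem. Both $\gamma$ and $\gamma^L$ commute with restriction to charts.

On a chart, each term of (4.2) is a colimit of direct images from the schemes $H_\alpha$, by Step 3 of Proposition 2.2.2. These direct images are supported on the sets $C_\alpha$. So $\gamma^L$ takes values in $\mathrm{IndCoh}_{\mathcal N}(Y)$.

If $\gamma(F)=0$, then $\operatorname{supp}F$ misses every $C_\alpha$, by Lemma 2.2.4. So $\gamma$ is conservative on $\mathrm{IndCoh}_{\mathcal N}(Y)$.

We thus have an adjunction between strict objects and $\mathrm{IndCoh}_{\mathcal N}(Y)$ with invertible unit and conservative right adjoint. Such an adjunction is an equivalence.

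The rest of this section proves Proposition 4.1.2.

### 4.2. Step 1: base change

**4.2.1.** Fix a strict object $c$ and a subset $I\subset\Delta$. Put
$$S=Z_I,\qquad S_J=S\times_YZ_J,\qquad \Gamma=\Gamma_{M_I}.$$
By a *diagram* $V$ we mean a family of maps $V_J\to S_J$, covariant in $J$, such that each projection $p:V_J\to S$ is pseudo-projective. Define
$$\mathsf T(V)=\operatorname*{colim}_{(J,K)\in \mathrm{Tw}}\ p_*\Gamma(c_K|_{V_J})\in\mathcal D(S).$$
The counits of the adjunctions make this functorial in $V$.

By (4.2) and Proposition 2.2.2, the value of $\mathsf T$ on the diagram $(S_J)$ is $(\gamma\gamma^Lc)_I$.

**4.2.2.** We will use the following remark several times. Let $\mathcal U$ be closed under enlarging subsets, and let $\Phi$ be a functor on $\mathcal U^{\mathrm{op}}$. Consider the functor on $\mathrm{Tw}$ whose value at $(J,K)$ is $\Phi(K)$ if $J\in\mathcal U$, and zero otherwise. *Its colimit is $\operatorname{colim}_{\mathcal U^{\mathrm{op}}}\Phi$.*

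Indeed, no arrow leaves $\mathrm{Tw}(\mathcal U)$, so the functor is left Kan extended from there. The projection $\mathrm{Tw}(\mathcal U)\to\mathcal U^{\mathrm{op}}$ is cofinal, because its comma categories are of the form $\mathrm{Tw}(\mathcal U')$ for posets $\mathcal U'$ with a largest element.

**4.2.3.** Let $V^{\mathrm{diag}}_J$ be the diagonal copy of $S$ if $J\supset I$, and empty otherwise. By Sect. 4.2.2,
$$\mathsf T(V^{\mathrm{diag}})=\Gamma c_I=c_I.$$
Under base change, the unit $\mathrm{Id}\to f_I^!(f_I)_*$ is induced by the diagonal $S\to S_I$. So the $I$-component of $c\to\gamma\gamma^Lc$ is the map
$$\mathsf T(V^{\mathrm{diag}})\to\mathsf T((S_J)).\tag{4.3}$$
We must show that it is an isomorphism.

### 4.3. Step 2: the Schubert filtration

**4.3.1.** Let $\mathsf W$ be the Weyl group, and let $\mathsf W'$ be the set of minimal representatives of $\mathsf W_I\backslash \mathsf W$. Choose a dominant cocharacter $\nu$ whose parabolic is $P_I$. For $w\in \mathsf W'$, write
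$$\Delta=\Delta^+_w\sqcup\Delta_w^0\sqcup\Delta_w^-$$
according to the sign of $\langle w\alpha,\nu\rangle$.

Since $w^{-1}(I)$ consists of positive roots, $w\alpha$ is negative exactly for $\alpha\in\Delta_w^-$. Thus $\Delta^-_w$ is empty only for $w=1$. Moreover, $w$ is minimal in $\mathsf W_Iw\mathsf W_J$ if and only if $J\cap\Delta_w^-=\emptyset$.

In that case, let $O^w_J\subset G/P_I\times G/P_J$ be the orbit of $(P_I,wP_Jw^{-1})$. Otherwise, put $O_J^w=\emptyset$. These subschemes form the Bruhat stratification [SGA3, Exp. XXVI].

**Lemma 4.3.2.** *Let $J^0\subset\Delta^0_w$.*

1. *If $J^0\subset J\subset J^0\cup\Delta^+_w$, then $O^w_{J^0}\to O^w_J$ is an isomorphism.*
2. *Let $J^0\subset K\subset\Delta_w^0\cup\Delta_w^-$. Let $(Q,P)\in O^w_{J^0}$, and let $P'\supset P$ be the parabolic of type $K$. Then $\mathfrak p'\subset\mathfrak p+\mathfrak q$.*

*Proof.* For $L\supset J^0$, the roots of $wP_Lw^{-1}$ that are not roots of $wP_{J^0}w^{-1}$ are the $-w\beta$, where $\beta$ is a positive root in the span of $L$ but not in that of $J^0$.

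In (1), all these roots pair negatively with $\nu$. So none of them is a root of $P_I$, and the two stabilizers coincide. In (2), all of them pair non-negatively with $\nu$, so all are roots of $P_I$. ∎

**4.3.3.** List $\mathsf W'$ in an order of non-decreasing length. Let $S^w_J\subset S_J$ be the locus where the two reductions have relative position $w$ at the generic point of $X$. By Lemma 3.2.2, the union of the $S_J^w$ over an initial segment of $\mathsf W'$ is closed.

By the same lemma, a point of $S_J^w$ with values in a reduced scheme is given by a horizontal section of $E\times^GO^w_J$ over a domain. An equivariant isomorphism preserves horizontality. So Lemma 4.3.2(1) gives
$$S^w_{J^0}\xrightarrow{\ \sim\ }S^w_J\qquad\text{for } J^0\subset J\subset J^0\cup\Delta^+_w.\tag{4.4}$$

**4.3.4.** Totally order the pairs $(w,J^0)$ with $J^0\subset\Delta_w^0$: first by $w$, and then so that larger sets $J^0$ come earlier. To an initial segment $\Sigma$ attach the sub-prestacks
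$$V_J^\Sigma=\bigcup_{w\,:\,(w,\,J\cap\Delta_w^0)\in\Sigma}S_J^w.$$
The elements $w$ in this union form an initial segment of $\mathsf W'$, so $V^\Sigma_J$ is closed in $S_J$.

When $J$ is enlarged, the relative position $w$ either becomes shorter or stays the same. In the second case $J\cap\Delta^0_w$ can only grow. Hence $V^\Sigma$ is a diagram.

The first pair is $(1,I)$, and by (4.4) it gives $V^{\mathrm{diag}}$. The set of all pairs gives $(S_J)$. So it suffices to show that adding one pair $(w,J^0)\neq(1,I)$ does not change $\mathsf T$.

### 4.4. Step 3: attaching one stratum

**4.4.1.** Let $V'\subset V$ be the diagrams before and after adding $(w,J^0)$. Put
$$D=\Delta\setminus(J^0\cup\Delta^+_w),\qquad \mathcal U=\{J\supset J^0: J\cap D\neq\emptyset\}.$$
The set $D$ is non-empty because $(w,J^0)\ne(1,I)$. The complement $V_J\setminus V'_J$ is $S^w_J$ if $J^0\subset J\subset J^0\cup\Delta^+_w$, and is empty otherwise.

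Define diagrams $B'\subset B''\subset B$ as follows. All three are empty unless $J\supset J^0$. For $J\supset J^0$, put
$$B'_J=V'_{J^0},\qquad B_J=V_{J^0},\qquad B''_J=\begin{cases}V_{J^0}& \text{if } J\in\mathcal U,\\ V'_{J^0}&\text{if } J\notin\mathcal U.\end{cases}$$
There is a natural map $B\to V$, and $B''$ is the preimage of $V'$. By (4.4), the map $B_J\to V_J$ is an isomorphism over $V_J\setminus V_J'$.

By Corollary 2.2.3(2), the maps $\mathsf T(V')\to\mathsf T(V)$ and $\mathsf T(B'')\to\mathsf T(B)$ have the same cone. We show that the latter is an isomorphism.

**4.4.2.** For $K\supset J^0$, put
$$\Phi(K)=\mathrm C\big(V_{J^0},V'_{J^0};\ \Gamma(c_K|_{V_{J^0}})\big).$$
By Sect. 4.2.2, the cone of $\mathsf T(B')\to\mathsf T(B'')$ is $\operatorname{colim}_{\mathcal U^{\mathrm{op}}}\Phi$, and the cone of $\mathsf T(B')\to \mathsf T(B)$ is $\Phi(J^0)$. So we need to prove that
$$\operatorname*{colim}_{K\in\mathcal U^{\mathrm{op}}}\Phi(K)\to\Phi(J^0)\tag{4.5}$$
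is an isomorphism.

Let $\mathcal U_0=\{K\in\mathcal U:K\subset J^0\cup D\}$. For $K\in\mathcal U$, there is a largest element of $\mathcal U_0$ contained in $K$, namely $K\cap(J^0\cup D)$. Hence $\mathcal U_0^{\mathrm{op}}$ is cofinal in $\mathcal U^{\mathrm{op}}$.

Since $D\neq\emptyset$, the poset $\mathcal U_0$ has the largest element $J^0\cup D$, so it is contractible. It therefore suffices to show that $\Phi(K)\to\Phi(J^0)$ is an isomorphism for each $K\in\mathcal U_0$.

**4.4.3.** Such a $K$ lies in $\Delta_w^0\cup\Delta^-_w$. Taking annihilators in Lemma 4.3.2(2), we get $\mathfrak q^\perp\cap\mathfrak p^\perp\subset\mathfrak p'^\perp$. Thus, over $S^w_{J^0}$,
$$M_I\cap M_{J^0}=M_I\cap M_K.$$
Since $c$ is strict, on $S^w_{J^0}$ the map $\Gamma c_K\to\Gamma c_{J^0}$ identifies with
$$\Gamma_{M_I\cap M_K}\,c_{J^0}\to\Gamma_{M_I\cap M_{J^0}}\,c_{J^0},$$
which is an isomorphism.

As $S^w_{J^0}=V_{J^0}\setminus V'_{J^0}$, Corollary 2.2.3(1) shows that $\Phi(K)\to\Phi(J^0)$ is an isomorphism. Hence (4.5) and (4.3) are isomorphisms. This proves Proposition 4.1.2 and Theorem 3.3.3. ∎

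# Part III: Comparison with ordinary reductions

## 5. Proof of Theorem 0.2.2

### 5.1. The categories $I(G,P)$

Parts (2) and (3) of Theorem 0.2.2 follow from Proposition 1.2.2 and the next statement.

**Proposition 5.1.1.** *In case (b) with $\lambda$ invertible, $(Y_P)_{\mathrm{red}}\to Z_P$ is an isomorphism. In that case, and also when $d=1$, an object of $\mathcal D(Z_P)$ lies in $I(G,P)$ if and only if its pullback to $Y_P$ has zero singular support.*

*Proof.* Suppose first that we are in case (b) with $\lambda$ invertible. Embed $G/P$ in the space of lines of a representation $V$. A horizontal generic reduction over a reduced $T$ gives a horizontal line bundle quotient $\mathcal L$ of $V_E^*$ on a domain $j:U\to X_T$.

Let $\mathcal Q$ be the image of $V_E^*\to j_*\mathcal L$. It is a coherent sheaf with a flat connection along $X$. In characteristic $0$, its restriction to each geometric fiber $X_t$ is therefore locally free, necessarily of rank one.

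Since $X_T$ is reduced, $\mathcal Q$ is a line bundle. It extends the reduction to $X_T$. By density, the extension is unique, lies in $E/P$, and is horizontal. This proves the first claim.

Now let $d=1$. Over a field, a generic reduction extends to the whole curve, because $G/P$ is proper. Spreading out, every reduced affine $T\to Z_P$ lifts to $Y_P$ over a dense open subset. By Noetherian induction, the pullback $\mathcal D(Z_P)\to\mathcal D((Y_P)_{\mathrm{red}})$ is conservative.

In both cases, then, this pullback is conservative and commutes with $\Gamma_{M_P}$. The preimage of $M_P$ is the kernel of the singular codifferential of $Y_P\to Y$. Now apply Lemma 2.1.3. ∎

### 5.2. The cone $\mathcal N$

Following [Mc], call a reductive group over an algebraically closed field *standard* if it is separably isogenous to a group with the following properties: the derived group is simply connected, the characteristic is good, and the Lie algebra has a non-degenerate invariant form.

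All reductive groups in characteristic $0$ are standard. So are $GL_n$ and the semisimple groups in very good characteristic.

**Proposition 5.2.1.** *If the geometric fibers of $G$ are standard, then $\mathcal N=\mathrm{Nilp}$.*

*Proof.* Let $(\sigma,A)$ be a point of $\mathrm{Nilp}$ over an algebraically closed field $k$, and let $\mathbb K$ be the function field of $X_k$. Using the invariant form, view $A$ as a nilpotent element of the Lie algebra of a $\mathbb K$-form of $G$.

By [Mc], adjoint orbits of standard groups are separable. By [Mc, Theorem 26], a nilpotent element with separable orbit in good characteristic has an associated cocharacter $\tau$ defined over the ground field, here $\mathbb K$. The element $A$ has weight $2$ for $\tau$, and its centralizer lies in the parabolic $P(\tau)$. By separability, the latter also holds for Lie algebras.

Thus $P(\tau)$ is a generic reduction with $A\in\mathfrak p^\perp$, and $\mathrm{ad}(A)$ is injective on the negative weight spaces.

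Horizontality can be checked over a finite separable extension of $\mathbb K$. There we trivialize the bundle so that $\tau$ is constant. In (3.1), both $v(A)$ and $\chi_vA$ have weight $2$. So the components of $\phi_v$ of negative weight commute with $A$, and therefore vanish. Hence $\phi_v\in\mathfrak p$. ∎

**Remark 5.2.2.** Some hypothesis is necessary. Let $G=SL_2$ in characteristic $2$, with the usual root vectors $e$ and $f$, so that $\mathfrak g^*=\mathfrak{gl}_2/\text{scalars}$. On a curve with a non-zero one-form $\omega$, take the trivial bundle with connection $d+\omega f$.

The class $A$ of $e$ is horizontal, because $[f,e]$ is a scalar. The only parabolic with $A\in\mathfrak p^\perp$ is the standard Borel subgroup, and it is not horizontal. So $(\sigma,A)\in\mathrm{Nilp}\setminus\mathcal N$.

## 6. Proof of Theorem 0.2.3

Let $Y$ be the stack of Higgs bundles on a curve, over an algebraically closed field of characteristic $0$, and assume that $G$ is not a torus. Let $\gamma^{\mathrm{naive}}$ be defined like $\gamma$, with $Y_P$ in place of $Z_P$. By Lemma 2.1.3, it is the literal analog of (0.1).

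### 6.1. A family in which the degree jumps

**6.1.1.** Suppose that $(\sigma,A)\in\mathrm{Nilp}$ and that $A$ is generically regular. Then exactly one reduction satisfies $A\in\mathfrak p^\perp$, and it is a Borel reduction.

Let $N^\mu$ be the set of such points for which this reduction has degree $\mu$. It is locally constructible, because the degree $\mu$ part $Y_B^\mu$ of $Y_B$ is of finite type over $Y$.

**6.1.2.** Fix $x\in X$ and a trivialization of the fiber of $\mathcal O(x)$ at $x$. For $t\in\mathbb A^1$, put
$$E_t=\ker\big(\mathcal O(x)\oplus\mathcal O\to k_x\big),\qquad (u,v)\mapsto t\,u(x)-v(x).$$
These bundles have trivial determinant and carry the section $s=(1,0)$. For $t\ne0$ this section vanishes nowhere. For $t=0$ it saturates to $\mathcal O(x)$.

Take the zero Higgs field and $A_t=s\otimes s\in\mathrm{Sym}^2E_t\simeq\mathfrak{sl}(E_t)$, and induce along a principal $SL_2\to G$. We obtain a map $\mathbb A^1\to\mathrm{Nilp}$. It sends the points $t\neq0$ to some $N^{\mu_1}$ and $t=0$ to some $N^{\mu_0}$, with $\mu_0\neq\mu_1$.

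**6.1.3.** Étale locally near $t=0$, lift this family to an irreducible curve in $\mathrm{Sing}(Y')$, for a chart $h:Y'\to Y$. Let $C_1$ be the closure of the cone over this curve, and let $C_0\subset C_1$ be the line over its special point. These are irreducible, of dimensions $2$ and $1$.

Let $\mathcal C_i$ be the closure of the image of $C_i$ in $\mathrm{Sing}(Y)$, and let $\partial_i$ be the closure of $\mathcal C_i\setminus N^{\mu_i}$. By constructibility, $\partial_i$ misses the generic point of $\mathcal C_i$.

Let $\mathbf C_i\subset\mathrm{IndCoh}_{\mathrm{Nilp}}(Y)$ consist of the $\partial_i$-local objects supported on $\mathcal C_i$. Define $\mathbf C_i'\subset \mathrm{IndCoh}(Y')$ in the same way, using the preimages of these sets.

For $F\in\mathbf C_i$, Proposition 2.1.2 shows that $\gamma^{\mathrm{naive}}(F)$ vanishes outside $Y_B^{\mu_i}$. By (4.1), there are no non-zero morphisms from $\gamma^{\mathrm{naive}}(\mathbf C_1)$ to $\gamma^{\mathrm{naive}}(\mathbf C_0)$. It remains to show that $\mathrm{Hom}(\mathbf C_1,\mathbf C_0)\ne0$.

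### 6.2. A non-zero morphism

**6.2.1.** The map $h$ is smooth and affine. So $h_*$ is conservative [Ga, Sect. 4.5]. It commutes with the functors $\Gamma_M$ by (S2), since on charts it is continuous and linear for the rings of operators.

Hence $h_*$ sends $\mathbf C'_i$ to $\mathbf C_i$, and $h^*\mathbf C_1$ generates $\mathbf C_1'$. By adjunction, it suffices to show that $\mathrm{Hom}(\mathbf C'_1,\mathbf C'_0)\neq0$.

**6.2.2.** Let $\mathfrak r_1\subset\mathfrak r_0$ be the primes of $C_1$ and $C_0$. Let $K_0$ be the structure sheaf of the reduced closure of the image of $C_1$ in $Y'$.

The skyscrapers at the smooth points of this subvariety lie in the thick subcategory generated by $K_0$. The Ext modules between coherent sheaves are finitely generated over $R_{Y'}$ [AG1, Theorem 4.1.8], so $\operatorname{supp}K_0$ is closed. By Remark 1.2.3, it contains $C_1$.

Let $K$ be the Koszul object of $K_0$ on generators of $\mathfrak r_1$, localized at $\mathfrak r_0$. Then $N=\mathrm{Hom}^\bullet(K_0,K)$ is finitely generated over the graded local ring at $\mathfrak r_0$. By Nakayama's lemma, $N_{\mathfrak r_1}\ne0$.

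Choose a homogeneous $a\in\mathfrak r_0\setminus\mathfrak r_1$, and consider the triangle
$$\Gamma_{\{a=0\}}K\to K\to K[a^{-1}].$$
There is no prime strictly between $\mathfrak r_1$ and $\mathfrak r_0$. So the supports of the outer terms lie in $\{\mathfrak r_0\}$ and $\{\mathfrak r_1\}$ respectively. These terms therefore belong to $\mathbf C'_0$ and $\mathbf C_1'$.

If the boundary map vanished, $N[a^{-1}]$ would be a direct summand of $N$. It would then be zero by Nakayama's lemma, contradicting $N_{\mathfrak r_1}\neq0$. So the boundary map is the required non-zero morphism. ∎
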